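# Prepotentials of Hurwitz–Frobenius manifolds: arbitrary differentials, and explicit formulas in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rejeb expressed the prepotential attached to a quasi-homogeneous differential of non-negative degree through periods on the covering curve. We improve this in two ways. We remove the homogeneity hypothesis, so that the formula covers every generalized Legendre transform of a Hurwitz–Frobenius manifold. For three kinds of primary differential we also eliminate the periods. This gives the prepotential as an explicit convergent series in flat coordinates, in every genus and for every ramification profile.

## 1. Known results and new results

Let $\mathcal H_g=\mathcal H_{g;n_0,\dots,n_m}$ be the Hurwitz space of marked genus $g$ covers $\lambda:C\to\mathbb P^1$ with poles $\infty_0,\dots,\infty_m$ of orders $n_0,\dots,n_m$, where $\sum n_i\ge2$. The other ramification points $P_1,\dots,P_N$ are simple, and their distinct images $\lambda_1,\dots,\lambda_N$ are local coordinates. Here $N=2g+m-1+\sum n_i$. Let $W(P,Q)$ be the canonical bidifferential, normalized by vanishing $a$-periods.

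**General formulas.** Dubrovin [D] wrote the prepotential of a primary differential as a bilinear pairing; see also Krichever [K]. Rejeb [R1, Theorem 4.1] gave a finite formula for every differential $\omega=c\int_\gamma\lambda^dW$ with $d\ge0$. It involves the $N^2$ generalized periods of the primary differentials, which must still be found as functions of the flat coordinates.

Ma [Ma] recently constructed the generalized Frobenius structures and principal hierarchies of a countable family of differentials, including negative-degree and logarithmic ones. All these structures are related by generalized Legendre transformations [SS, LQZ], which specify the new prepotential through its Hessian. Milanov [Mi] described the semisimple Frobenius structures on Hurwitz spaces by primitive forms.

**Formulas in flat coordinates.** In genus zero, the most general results I know are those of Proserpio–Strachan [PS] and Proserpio–van Gemst [PvG]. In genus one, Rejeb [R2] treated the holomorphic differential for every profile. For $g\ge2$ I know of no such formula. The existing expressions, including those of [DNOPS] for Taylor coefficients, are periods on the genus $g$ curve.

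**What is new.**

* **Theorem A** gives a finite formula for every differential $\int_\gamma h(\lambda)W$, with no homogeneity or degree condition. It also shows that these differentials exhaust the generalized Legendre transforms.
* **Theorem B**, the main result, gives the prepotential in flat coordinates for all $g$ and all $(n_0,\dots,n_m)$. It applies to the normalized differential with one double pole, the normalized differential of the third kind, and a normalized holomorphic differential. The series converges on an open set adjoining the nodal curves. Each coefficient is a finite sum over binary trees and involves only rational, trigonometric or elliptic data.

The quadratic form in Theorem A follows the idea of Dubrovin and Krichever, and the use of $W$ follows Shramchenko [S]. Theorem B adapts the loop equations of multi-cut matrix models [DV, CM], with an interaction like that of [KKN]; no matrix integral is used in the proof. Comparing Hurwitz spaces in compatible flat coordinates is the idea of [PS]. They add poles, whereas we add handles.

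## 2. Arbitrary differentials

### 2.1 Notation and quoted facts

Put $\partial_j=\partial/\partial\lambda_j$ and $e=\sum\partial_j$, and use the parameter $z_i=\lambda^{-1/n_i}$ at $\infty_i$. Evaluate differentials at $P_j$ in the parameter $\sqrt{\lambda-\lambda_j}$, and set
$$W_j=W(\cdot,P_j),\qquad \beta_{ij}=\tfrac12W(P_i,P_j).$$

Fix a point $o\in\mathcal H_g$. For each $j$, remove from $C$ the disc around $P_j$ lying over $|\lambda-\lambda_j^o|\le\epsilon$. The remaining surface $\Sigma$, with its function $\lambda$, is the same for all covers near $o$. We may shrink $\epsilon$ as needed.

Let $\mathcal V$ be the space of holomorphic 1-forms on $\Sigma$ with zero $a$-periods, with the topology of locally uniform convergence. Define $T:\mathcal V\to\mathcal V$ by $T\alpha=d(\alpha/d\lambda)$. Then
$$\partial_jW=\tfrac12W_j\otimes W_j,\qquad \partial_iW_j=\beta_{ij}W_i\ \ (i\ne j),\qquad eW_j=-TW_j. \tag{1}$$
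The first two identities are Rauch's formulas [R1, §2.3]. The third expresses invariance under simultaneous translation of $\lambda$ and all the $\lambda_j$.

A *cycle* is a continuous linear functional $\ell$ on $\mathcal V$. For example, $\ell(\alpha)=\int_\gamma h(\lambda)\alpha$ is a cycle. For cycles $\ell,\ell'$ put
$$\psi_j^\ell=\ell(W_j),\qquad \langle\ell,\ell'\rangle=\tfrac12\sum_j\psi_j^\ell\psi_j^{\ell'},\qquad \Omega(\ell,\ell')=(\ell\otimes\ell')(W-W^o).$$
The difference $W-W^o$ is holomorphic on $\Sigma\times\Sigma$, so $\Omega$ is well defined and symmetric. By (1),
$$\partial_j\Omega(\ell,\ell')=\tfrac12\psi_j^\ell\psi_j^{\ell'}, \tag{2}$$
and $\psi=\psi^\ell$ solves
$$\partial_i\psi_j=\beta_{ij}\psi_i\qquad(i\neq j). \tag{3}$$

Given a solution of (3) with all $\psi_j\ne0$, set
$$\eta=\tfrac12\sum\psi_j^2\,d\lambda_j^2,\qquad \mathbf c=\tfrac12\sum\psi_j^2\,d\lambda_j^3 .$$
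These structures are the generalized Legendre transforms of Dubrovin's. A *prepotential* is a function whose third derivatives in flat coordinates of $\eta$ are the components of $\mathbf c$. It solves the generalized WDVV equations of [R1], because $\partial_i\circ\partial_j=\delta_{ij}\partial_j$ is associative with unit $e$.

There are $N$ *primary cycles* $\ell^A$. They come in dual pairs $A\leftrightarrow A'$:

| Coordinate | $\ell^A(\alpha)$ | Range | Dual |
|---|---|---|---|
| $t^{i,a}$ | $\frac{\sqrt{n_i}}a\operatorname{res}_{\infty_i}\lambda^{a/n_i}\alpha$ | $i\ge0,\ 0<a<n_i$ | $t^{i,n_i-a}$ |
| $v^i$ | $\operatorname{res}_{\infty_i}\lambda\alpha$ | $i\ge1$ | $s^i$ |
| $s^i$ | $\int_{\infty_0}^{\infty_i}\alpha$ | $i\ge1$ | $v^i$ |
| $S_k$ | $\frac1{2\pi i}\oint_{a_k}\lambda\alpha$ | each handle | $B_k$ |
| $B_k$ | $\oint_{b_k}\alpha$ | each handle | $S_k$ |

The paths between the poles lie in the surface cut along the $a$- and $b$-cycles. We quote the identity
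$$\langle\ell^A,\ell^B\rangle=\delta_{A'B} \tag{4}$$
from [D, Lecture 5] and [R1, Theorems 3.2 and 3.4].

Write $\psi^A=\psi^{\ell^A}$. For $\alpha\in\mathcal V$ we have $\alpha/d\lambda=O(z_i^{n_i+1})$ and $\oint_{a_k}\lambda\,T\alpha=-\oint_{a_k}\alpha=0$. Hence $\ell^A\circ T=0$, and so $e\psi^A=0$.

A *primitive* of $\ell$ is a cycle $\tilde\ell$ with $\tilde\ell\circ T=-\ell$. By (1), it satisfies $e\psi^{\tilde\ell}=\psi^\ell$. Primitives exist by Hahn–Banach, since the identity $\alpha=(\int_{\infty_0}^PT\alpha)\,d\lambda$ and the maximum principle show that $T$ has a continuous inverse on its image.

In practice primitives are explicit. If $\ell(\alpha)=\int_\gamma h\alpha$, where $\gamma$ avoids the poles, and $H'=h$ along $\gamma$, take
$$\tilde\ell(\alpha)=\int_\gamma H\alpha-\Big[H(\lambda(Q))\int_{\infty_0}^Q\alpha\Big]_{Q\in\partial\gamma}.$$
For $\tilde\ell^A$ we replace the power $\lambda^{d_A}$ occurring in $\ell^A$ by $\lambda^{d_A+1}/(d_A+1)$. An integral that diverges at $\infty_i$ is read as its finite part in $z_i$.

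### 2.2 The formula

**Theorem A.**

1. *Let $\ell$ be any cycle with all $\psi_j^\ell\ne0$, and let $\tilde\ell$ be a primitive. Then $t^A=\langle\tilde\ell,\ell^A\rangle$ are flat coordinates, $\eta=\sum_Adt^Adt^{A'}$, and*
$$F=\tfrac12\Omega(\tilde\ell,\tilde\ell)-\sum_At^{A'}\Omega(\tilde\ell,\ell^A)+\tfrac12\sum_{A,B}t^{A'}t^{B'}\Omega(\ell^A,\ell^B) \tag{5}$$
*is a prepotential.*
2. *We have $\partial_{A'}\partial_{B'}F=\Omega(\ell^A,\ell^B)$, and $\partial_{A'}F-\Omega(\ell,\tilde\ell^A)$ is affine in $t$.*
3. *Every holomorphic germ of a solution of (3) equals $\psi^\ell$ for some cycle $\ell(\alpha)=\sum_j\oint_{\gamma_j}h_j\alpha$, where $\gamma_j$ is a small loop around $P_j$.*

*Proof of 1 and 2.* Write $\psi=\psi^\ell$. By (2), $\langle\tilde\ell,\ell^A\rangle=e\,\Omega(\tilde\ell,\ell^A)$. Therefore, for every cycle $\ell$,
$$\partial_j\langle\tilde\ell,\ell^A\rangle=\tfrac12e(\psi_j^{\tilde\ell}\psi_j^A)=\tfrac12\psi_j\psi_j^A=\partial_j\Omega(\ell,\ell^A). \tag{6}$$
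The matrix $(\psi^A_j)$ is square, so (4) gives $\frac12\sum_A\psi_i^A\psi_j^{A'}=\delta_{ij}$. Together with (6), this yields
$$\sum_A dt^Adt^{A'}=\eta,\qquad \partial_{A'}=\sum_j\frac{\psi_j^A}{\psi_j}\,\partial_j .$$
It also shows that the point-dependent cycle $\Lambda=\tilde\ell-\sum_At^{A'}\ell^A$ annihilates every $W_j$.

By (2), only the variation of the coefficients $t^{A'}$ then contributes to a derivative of $\Omega(\Lambda,\cdot)$. Since $F=\frac12\Omega(\Lambda,\Lambda)$, we obtain
$$\partial_{A'}F=-\Omega(\Lambda,\ell^A),\qquad \partial_{A'}\partial_{B'}F=\Omega(\ell^A,\ell^B),$$
and
$$\partial_{A'}\partial_{B'}\partial_{C'}F=\frac12\sum_j\frac{\psi_j^A\psi_j^B\psi_j^C}{\psi_j}=\mathbf c(\partial_{A'},\partial_{B'},\partial_{C'}).$$
Finally, $\partial_{B'}\Omega(\ell,\tilde\ell^A)=\langle\tilde\ell^A,\ell^B\rangle$. By (6) applied to the cycle $\ell^A$, this differs from $\Omega(\ell^A,\ell^B)$ by a constant.

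*Proof of 3.* Let $\psi$ solve (3). Consider the $j$-th axis, on which only $s=\lambda_j-\lambda_j^o$ varies. With $x=\sqrt{\lambda-\lambda_j}$, we have
$$W_j=\Big(x^{-2}+\sum_{k\ge0}w_k(s)x^k\Big)dx,$$
where the sum is holomorphic near $(x,s)=(0,0)$.

Let $\gamma_j$ be the loop around $P_j$ over $|\lambda-\lambda_j^o|=\rho/2$. For small $s$, the function $\xi=\sqrt{\lambda-\lambda_j^o}=x\sqrt{1+s/x^2}$ is single-valued on $\gamma_j$, and
$$\frac1{2\pi i}\oint_{\gamma_j}\xi^{2n+1}W_j=s^n\Big[\binom{n+\frac12}{n}+\sum_{k\ge0}\binom{n+\frac12}{n+k+1}w_{2k}(s)s^{k+1}\Big].$$
The first binomial coefficient is at least $1$, and the others have modulus at most $1$. Consider the operator
$$\sum c_ns^n\longmapsto\oint_{\gamma_j}h_jW_j,\qquad h_j=\frac1{2\pi i}\sum_n c_n\binom{n+\frac12}{n}^{-1}\xi^{2n+1}.$$
In the norm $\sum|c_n|\rho^n$, it differs from the identity by at most $\sum_k\|w_{2k}\|\rho^{k+1}=O(\rho)$. It is therefore invertible for small $\rho$. Choose $h_j$, holomorphic in $|\xi|^2<\rho$, so that the integral equals $\psi_j$ on the $j$-th axis.

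Let $\ell=\sum_j\oint_{\gamma_j}h_j$. On the $j$-th axis, the terms with $i\ne j$ contribute nothing to $\psi^\ell_j$, by Cauchy's theorem. Thus $\chi=\psi-\psi^\ell$ solves (3), and $\chi_j$ vanishes on the $j$-th axis.

Suppose $\chi\ne0$, and let $n$ be the least order of vanishing of its components at $o$. By (3), the degree $n$ part of each $\chi_j$ depends on $\lambda_j$ alone. It is therefore zero, a contradiction. ∎

## 3. Explicit formulas in every genus

### 3.1 Three differentials

Let $\omega$ be one of the following differentials. In the lowest genus $g_0$, the Abelian integral $p=\int\omega$ identifies the curve with the compactification $\bar X$ of a flat surface $X$.

| Case | $\omega$ | $g_0$ | $X$ | $\sigma(p)$ |
|---|---|---|---|---|
| I | $-\operatorname{res}_{\infty_0}z_0^{-1}W$ | 0 | $\mathbb C$ | $p$ |
| II ($m\ge1$) | $\int_{\infty_0}^{\infty_1}W$ | 0 | $\mathbb C/2\pi i\mathbb Z$ | $2\sinh(p/2)$ |
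| III | $\frac1{2\pi i}\oint_{b_0}W$ | 1 | $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ | $\theta_1(p;\tau)/\theta_1'(0;\tau)$ |

In each case $\sigma$ is odd and $\sigma'(0)=1$. Put $\zeta=\sigma'/\sigma$. In case III the handle of the torus has index $0$, so $B_0=\tau$. In that case $\zeta(p+1)=\zeta(p)$ and $\zeta(p+\tau)=\zeta(p)-2\pi i$.

In any genus, $\partial_j\omega=\frac12\omega(P_j)W_j$. So (2), (6) and Theorem A show that $t^A=\ell^A(\omega)$ are flat coordinates and that
$$\partial_{A'}F=\vartheta^A+\text{affine},\qquad \vartheta^A:=\tilde\ell^A(\omega). \tag{7}$$

**The starting data.** Let $t$ denote the flat coordinates on $\mathcal H_{g_0}$, and let $\lambda_\circ(p)$ be the corresponding cover. Put $s^0=0$ and $v^0=-\sum_{i\ge1}v^i$. Normalize $p$ to have zero constant term at $\infty_0$. By the definition of the coordinates, $p=p_i(z_i)+O(z_i^{n_i+1})$ at $\infty_i$, where
$$p_i(z)=\varepsilon_i(z)+s^i+\sum_{0<a<n_i}\frac{t^{i,a}}{\sqrt{n_i}}z^a+\frac{v^i}{n_i}z^{n_i}. \tag{8}$$
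Here $\varepsilon_0=1/z$ in case I, and $\varepsilon_1=-\varepsilon_0=\log z$ in case II. All other $\varepsilon_i$ vanish. The residue theorem applied to $\lambda_\circ(y)\zeta(p-y)\,dy$ gives
$$\lambda_\circ(p)=2\pi iS_0+\sum_i\operatorname{res}_{z=0}z^{-n_i}\zeta(p-p_i(z))\,dp_i(z), \tag{9}$$
where the term $2\pi iS_0$ occurs only in case III.

Let $E=\sum\lambda_j\partial_j$. Rescaling $\lambda$ shows that $\mathcal L_E\mathbf c=(2+2d)\mathbf c$ and $Et^A=(d+d_A)t^A+r_A$. Here $d=1/n_0$ in case I and $d=0$ otherwise. The constants $r_A$ vanish, except that $r_{s^i}=1/n_0+\delta_{i1}/n_1$ in case II. As in [R1], Euler's identity now gives the prepotential on $\mathcal H_{g_0}$. By (7), it is
$$F_\circ(t)=\frac1{2+2d}\sum_A(Et^{A'})\,\vartheta^A. \tag{10}$$
This is a finite sum of residues of powers of (9) and integrals of $\lambda_\circ dp$. A primitive of $\lambda_\circ$ is read off from (9) by replacing $\zeta$ with $\log\sigma$ and integrating the constant term.

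### 3.2 Adding handles

For $k=1,\dots,g-g_0$, choose a pair of distinct points $x_k$ and $x_k-B_k$ of $X$ with
$$\lambda_\circ(x_k)=\lambda_\circ(x_k-B_k),\qquad \kappa_k:=\lambda_\circ'(x_k)-\lambda_\circ'(x_k-B_k)\ne0. \tag{11}$$
We require the values $\lambda_\circ(x_k)$ to be finite, distinct and non-critical. Cut $\bar X$ along the paths and cycles that define $t$. We take the points off the cuts and use a single branch of $p$ on the complement.

Such pairs always exist: take the two nearby preimages of a value close to a critical value. By the implicit function theorem, the single equation in (11) defines $x_k$ as a holomorphic function of $(t,B_k)$.

Let $\Delta$ be the disjoint union of small discs $\Delta_k$ centred at $x_k$. For $x\in\Delta_k$ and $y\in\Delta_l$ define
$$U(x)=\int_{x-B_k}^x\lambda_\circ(p)\,dp,\qquad L(x,y)=\log\frac{\sigma(x-y)\,\sigma(x-y-B_k+B_l)}{\sigma(x-y+B_l)\,\sigma(x-y-B_k)} .$$
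The kernel
$$K(x,y)=L(x,y)-2\delta_{kl}\log(x-y)$$
is holomorphic, and we choose its branches so that it is symmetric.

For $f$ holomorphic on $\Delta$, put
$$\hat f(x)=\frac{f(x)-f(x_k)}{U'(x)}\quad(x\in\Delta_k),\qquad \mathcal Df(x,y)=-\tfrac12\big(\hat f(x)\partial_x+\hat f(y)\partial_y\big)L(x,y).$$
Then $\mathcal Df$ is holomorphic on $\Delta\times\Delta$. Given parameters $S=(S_1,\dots,S_{g-g_0})$, define linear functionals by
$$\mu_1(f)=\sum_kS_kf(x_k),\qquad \mu_n(f)=\sum_{a=1}^{n-1}(\mu_a\otimes\mu_{n-a})(\mathcal Df). \tag{12}$$
Thus $\mu_n$ is the sum over planar binary trees with $n$ leaves, with $\mathcal D$ at each internal vertex and $\mu_1$ at each leaf.

**Theorem B.** *Fix any profile, any of the cases I–III, any $g>g_0$, and data as in (11). For nearby $(t,B)$ and all sufficiently small nonzero $S_k$, the variables $(t,B,S)$ are local flat coordinates on $\mathcal H_g$, with*
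$$\eta=\eta_\circ+2\sum_{k\ge1}dB_k\,dS_k,$$
*where $\eta_\circ$ is the metric of $\mathcal H_{g_0}$. The prepotential is*
$$\boxed{\begin{aligned}F={}&F_\circ(t)+\sum_kS_kU(x_k)+\frac12\sum_kS_k^2\Big(\log\frac{S_k}{\kappa_k\,\sigma(B_k)^2}-\frac32\Big)\\&+\sum_{k<l}S_kS_l\,L(x_k,x_l)-\sum_{n\ge3}\frac{\mu_n(U)}{n-2},\end{aligned}} \tag{13}$$
*where $1\le k,l\le g-g_0$. The series converges locally uniformly near $S=0$. Each $\mu_n(U)$ is a homogeneous polynomial of degree $n$ in $S$. Its coefficients are universal polynomials over $\mathbb Q$ in the $\kappa_k^{-1}$ and the Taylor coefficients of $U$ and $K$ at the points $x_k$.*

By Theorem A(2), the second derivatives of (13) are, up to additive constants, the $N^2$ periods left unevaluated in Rejeb's formula.

### 3.3 Example: hyperelliptic curves of any genus

Take case I with $\lambda_\circ=p^2+u$. Then $x_k=B_k/2$ and $\kappa_k=2B_k$, so every $\mu_n(U)$ with $n\ge3$ lies in $\mathbb Q(B)[S]$. Put
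$$a^{(j)}_{kl}=\frac{4^j}j\Big(\frac1{(B_k+B_l)^{2j}}-\frac1{(B_k-B_l)^{2j}}\Big),\qquad A_k=\sum_la^{(1)}_{kl}S_l,$$
omitting the second fraction when $k=l$. Up to quadratic terms, (13) reads
$$\begin{aligned}F={}&\frac{u^3}{12}+\sum_kS_k\Big(uB_k+\frac{B_k^3}{12}\Big)+\frac12\sum_kS_k^2\log\frac{S_k}{B_k^3}+2\sum_{k<l}S_kS_l\log\frac{B_k-B_l}{B_k+B_l}\\&-\sum_k\frac{S_k^2A_k}{2B_k}+\sum_k\frac{S_k^2A_k^2}{4B_k^2}+\sum_{k,l}a^{(2)}_{kl}\Big(\frac{S_k^3S_l}{2B_k^2}+\frac{3S_k^2S_l^2}{4B_kB_l}\Big)+O(S^5).\end{aligned}$$

As a check, take $g=1$. Then $F=u^3/12+uBS+f$, where
$$f=\frac{SB^3}{12}+\frac{S^2}2\log\frac S{B^3}-\frac{S^3}{2B^3}+\frac{7S^4}{8B^6}+\cdots .$$
The WDVV equation is $f_{BBB}f_{SSS}-f_{BBS}f_{BSS}=2$. The displayed terms satisfy it up to $O(S^3)$, as they should.

## 4. Proof of Theorem B

We first sum the recursion (12) and use the sum to build a genus $g$ cover. We then compute the $b$-periods of $\lambda\,dp$ and apply (7).

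Choose $r>0$ so that the discs of radius $5r$ about the points $x_k$ and $x_k-B_k$ are embedded, are disjoint, and avoid the cuts and poles. Take $\Delta_k$ of radius $5r$. Decrease $r$ so that $x_k$ is the only zero of $U'$ in $\Delta_k$.

In the variables $x-x_k$, all the data depend holomorphically on $(t,B)$. The estimates below are locally uniform in $(t,B)$.

### Step 1. Convergence

Let $\mathcal W$ be the Banach algebra of tuples $G=(G_k)$ of Laurent series
$$G_k=\sum_aG_{k,a}(x-x_k)^a,\qquad \|G\|=\sum_{k,a}|G_{k,a}|r^a<\infty.$$
A tuple with only negative powers defines a functional
$$\mu(f)=\int f\,d\mu=\sum_k\frac1{2\pi i}\oint_{|x-x_k|=r}fG_k\,dx .$$
We call $G$ the *transform* of $\mu$ and write $\|\mu\|=\|G\|$. Outside the circle, $G_k(x)=\int_{\Delta_k}(x-y)^{-1}d\mu(y)$.

Let $\mu,\nu$ have transforms $G,H$. Cauchy's formula gives
$$\iint_{\Delta_k^2}\frac{\hat f(x)-\hat f(y)}{x-y}\,d\mu(x)\,d\nu(y)=\frac1{2\pi i}\oint\hat f\,G_kH_k\,dx.$$
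Using the symmetry of $K$, we get
$$(\mu\otimes\nu)(\mathcal Df)=-\sum_k\frac1{2\pi i}\oint\hat f\,J_k\,dx, \tag{14}$$
where
$$J=GH+\frac G2\int\partial_xK\,d\nu(y)+\frac H2\int\partial_xK\,d\mu(y).$$
So the transform of $(\mu\otimes\nu)\circ\mathcal D$ is the part of $-J/U'$ with exponents at most $-2$.

Now $1/U'\in\mathcal W$, and $K$ is holomorphic on the larger discs. Hence there is a constant $C_0$ with
$$\|(\mu\otimes\nu)\circ\mathcal D\|\le C_0\|\mu\|\|\nu\|.$$
There are at most $4^{n-1}$ planar binary trees with $n$ leaves, so
$$\|\mu_n\|\le(4C_0)^{n-1}\|\mu_1\|^n,\qquad\|\mu_1\|=r^{-1}\sum_k|S_k|.$$
For small $S$, the sum $\mu=\sum\mu_n$ therefore converges and is holomorphic in all parameters. It satisfies
$$\mu=\mu_1+(\mu\otimes\mu)\circ\mathcal D. \tag{15}$$

By induction, the transform of $\mu_n$ is a polynomial of degree at most $2n-1$ in $(x-x_k)^{-1}$. Its coefficients are obtained from those of $1/U'$ and $K$ by finitely many ring operations over $\mathbb Q$. This proves the assertions about $\mu_n(U)$.

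### Step 2. Construction of the cover

From now on $G$ is the transform of $\mu=\sum\mu_n$. Outside the discs of radius $r$ about the $x_k$ and $x_k-B_k$, define
$$\lambda(p)=\lambda_\circ(p)+\sum_l\int_{\Delta_l}\big[\zeta(p-y)-\zeta(p-y+B_l)\big]\,d\mu(y). \tag{16}$$
The bracket is single-valued on $\bar X$ in all three cases.

On the annulus $r<|x-x_k|<5r$, put
$$Z_k(x)=\lambda(x)+\lambda(x-B_k),\qquad Y_k(x)=\lambda(x)-\lambda(x-B_k).$$
The singular parts $\pm G_k$ cancel in $Z_k$, so $Z_k$ extends holomorphically to $\Delta_k$. Also
$$Y_k=V'+2G_k,\qquad V(x):=U(x)+\int K(x,y)\,d\mu(y).$$

Let $q$ be any polynomial. Apply (15) and (14) to the function equal to $qU'$ on $\Delta_k$ and to zero on the other discs. This gives
$$\oint q\,(V'G_k+G_k^2)\,dx=0 .$$
Hence $Y_k^2=V'^2+4(V'G_k+G_k^2)$ extends holomorphically to $\Delta_k$.

At $S=0$ we have $Y_k^2=U'^2$, which has one double zero. By Weierstrass preparation, for small $S$ and $|x-x_k|<4r$,
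$$Y_k^2=M_k(x)^2\big((x-c_k)^2-4R_k\big).$$
Here $M_k$ has no zeros, and $M_k,c_k,R_k$ are holomorphic in all parameters. At $S=0$ they equal $U'/(x-x_k)$, $x_k$ and $0$ respectively.

Expanding the square root gives
$$2S_k=\frac1{2\pi i}\oint Y_k\,dx=-2R_k\big(M_k(c_k)+O(R_k)\big).$$
Therefore
$$R_k=-\frac{S_k}{\kappa_k}\big(1+O(S)\big), \tag{17}$$
where the last factor is holomorphic. In particular, $R_k\ne0$ when $S_k\neq0$.

Now assume all $S_k\ne0$. Let $\mathcal C_k$ be the double cover of $|x-x_k|<4r$ given by
$$x=c_k+z+R_k/z.$$
It is an annulus with involution $\iota(z)=R_k/z$, and on it
$$Y_k=M_k(x)(z-R_k/z),\qquad \frac{dx}{Y_k}=\frac{dz}{zM_k(x)}. \tag{18}$$
Over $2r<|x-x_k|<4r$ it has two sheets, an outer one where $|z|$ is large and an inner one.

Remove from $\bar X$ the closed discs of radius $2r$. Glue in each $\mathcal C_k$, by $p=x$ on the outer sheet and by $p=x-B_k$ on the inner sheet. The result is a compact surface $C$ of genus $g$. The form $dp$ extends over $\mathcal C_k$ as $dx$, and $\lambda$ extends holomorphically as $\frac12(Z_k+Y_k)$. Thus $\lambda$ is meromorphic on $C$, with the prescribed pole orders.

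For small $S$, the simple critical points of $\lambda_\circ$ persist. Near $x_k$ and $x_k-B_k$, the two preimages of a small fixed circle about $\lambda_\circ(x_k)$ bound an annulus, which $\lambda$ maps onto a disc with degree two. By Riemann–Hurwitz, this annulus contains two simple critical points, and their values are distinct because the degree is two. This accounts for all $N$ critical points, so $(C,\lambda)\in\mathcal H_g$. The family depends holomorphically on $(t,B,S)$.

### Step 3. The flat coordinates

Let $a_k$ be a counterclockwise circle about $x_k$ in the gluing region. Fix $w$ with $|w-x_k|=3r$. Let $b_k$ run from $w-B_k$ to $w$ in $X$ and then return through $\mathcal C_k$. Choose these arcs disjoint from one another and from the cuts. Then $a_k\cdot b_k=1$, and
$$\oint_{a_k}dp=0,\qquad\oint_{b_k}dp=B_k,\qquad\frac1{2\pi i}\oint_{a_k}\lambda\,dp=S_k .$$

Put $\chi=\lambda-\lambda_\circ$. By (16), $\chi\,dp$ is an integral of differentials of the third kind whose poles lie in the discs. It is therefore holomorphic at every $\infty_i$.

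Passing from $\lambda_\circ$ to $\lambda$ changes $z_i$ by $O(\chi z_i^{n_i+1})$. So it changes the expansion of $p$ in $z_i$ by
$$O\big(\chi\,z_i^{n_i+1}\,dp/dz_i\big)=O(z_i^{n_i+1}).$$
Thus the expansions (8) are unchanged.

In case III we also have $\oint_{a_0}\chi\,dp=0$. Indeed, $\oint_{a_0}\zeta(p-y)\,dp$ is locally constant in $y$ away from $a_0$, and $y$ is joined to $y-B_l$ by an arc avoiding $a_0$. The periods $1$ and $\tau$ of $dp$ are unchanged as well.

It follows that $dp$ has the principal parts and $a$-periods of $\omega$, so $dp=\omega$ on $C$. It also follows that the functions $\ell^A(\omega)$ are exactly $(t,B,S)$.

Our family is therefore a local inverse of the map given by these $N$ functions. In particular their differentials are independent, which by (6) forces $\omega(P_j)\neq0$ for all $j$. The formula for $\eta$ now follows from Theorem A.

### Step 4. The $b$-periods of $\lambda\,dp$

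In this step, identities involving logarithms hold modulo $2\pi i\sum_l\mathbb ZS_l$. This ambiguity is harmless in (7). Define
$$\Phi_k(x)=V(x)+2\int_{\Delta_k}\log(x-y)\,d\mu(y).$$
Then $d\Phi_k=Y_k\,dx$. By (16), the integral of $\lambda\,dp$ from $w-B_k$ to $w$ in $X$ equals $\Phi_k(w)$.

Continue $\Phi_k$ into $\mathcal C_k$. The function $\Phi_k-2S_k\log z$ is single-valued there. On $|z|=3r$ we have
$$\log(x-y)=\log z+\log\big(1+(c_k-y)/z+R_k/z^2\big),$$
and the last term contains only negative powers of $z$. So the constant Laurent coefficient of $\Phi_k-2S_k\log z$ is that of $V(c_k+z+R_k/z)$.

The form $d\Phi_k$ is odd under $\iota$, so $\Phi_k+\iota^*\Phi_k$ is constant. Taking constant Laurent coefficients gives
$$\Phi_k+\iota^*\Phi_k=2\Pi_k,\qquad\Pi_k:=S_k\log R_k+[z^0]\,V(c_k+z+R_k/z). \tag{19}$$

The part of $b_k$ inside $\mathcal C_k$ projects to a closed loop in $\Delta_k$. On it, $\frac12Z_k\,dx$ integrates to zero and $\frac12Y_k\,dx$ integrates to $\frac12(\iota^*\Phi_k-\Phi_k)(w)$. Adding the part in $X$, we obtain
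$$\oint_{b_k}\lambda\,dp=\Pi_k. \tag{20}$$

Next, $[z^0]V=V(c_k)+R_kV''(c_k)+O(R_k^2)$. We have $c_k=x_k+O(S)$, $U'(x_k)=0$, $U''(x_k)=\kappa_k$ and $K(x_k,x_k)=\log(-\sigma(B_k)^{-2})$. Combining these with (17) gives
$$\Pi_k=U(x_k)+S_k\Big(\log\frac{S_k}{\kappa_k\sigma(B_k)^2}-1\Big)+\sum_{l\ne k}S_lL(x_k,x_l)+\sum_{n\ge2}\Pi_{k,n}. \tag{21}$$
Here $\Pi_{k,n}$ is a homogeneous polynomial of degree $n$ in $S$, and the series converges.

### Step 5. A reciprocity law

Let $\mathcal N=1-\sum_lS_l\partial_{S_l}$. Fix $k$, and let a dot denote $\partial_{S_k}$. Both operators act at fixed $x,t,B$. We claim that
$$\mathcal N\Pi_k=\dot\mu(U). \tag{22}$$

Put $\nu=\mathcal N\mu$. It has mass $\mathcal NS_l=0$ on each disc. Hence $g_l(x)=\int_{\Delta_l}\log(x-y)\,d\nu(y)$ is single-valued for $|x-x_l|>r$ and is $O(1/x)$ at infinity. We evaluate
$$I=\sum_l\frac1{2\pi i}\oint_{a_l}(\mathcal N\Phi_l)\,\dot Y_l\,dx$$
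in two ways.

*In the $x$-plane.* We have
$$\mathcal N\Phi_l=U+\int K\,d\nu(y)+2g_l,\qquad \dot Y_l=\int\partial_xK\,d\dot\mu(y)+2\dot G_l .$$
The product of the terms holomorphic in $\Delta_l$ integrates to zero. So does $g_l\dot G_l$, which is holomorphic outside the circle and is $O(x^{-2})$. Integrate the remaining term containing $g_l$ by parts, noting that $(g_l')$ is the transform of $\nu$. Since $K$ is symmetric,
$$I=2\dot\mu(U)+2(\dot\mu\otimes\nu)(K)-2(\nu\otimes\dot\mu)(K)=2\dot\mu(U).$$

*On the annuli $\mathcal C_l$.* For every $j$,
$$\partial_{S_j}Y_l\,dx=\tfrac12\,\partial_{S_j}(Y_l^2)\,\frac{dx}{Y_l}.$$
By (18), this form is holomorphic and odd on $\mathcal C_l$. Hence so are $\dot Y_l\,dx$ and $(\mathcal NY_l)\,dx$. The latter has zero period, so $\mathcal N\Phi_l$ extends to a single-valued holomorphic function on $\mathcal C_l$.

Write (19) as
$$2\Phi_l(w)+\int_\Gamma Y_l\,dx=2\Pi_l,$$
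where $\Gamma$ is the lift of a loop based at $w$ around one zero of $Y_l^2$. The loop can be kept fixed when $S$ varies slightly. Applying $\mathcal N$, which kills the linear ambiguity, gives
$$\mathcal N\Phi_l+\iota^*\mathcal N\Phi_l=2\mathcal N\Pi_l.$$
Thus $(\mathcal N\Phi_l-\mathcal N\Pi_l)\,\dot Y_l\,dx$ is a holomorphic $\iota$-invariant form. Since $\iota$ reverses the homology class of $a_l$, its period vanishes. Therefore
$$I=\sum_l(\mathcal N\Pi_l)\,\frac1{2\pi i}\oint_{a_l}\dot Y_l\,dx=2\mathcal N\Pi_k,$$
which proves (22).

### Step 6. Conclusion

Let $\mathcal E$ be the right side of (13) minus $F_\circ$. For $n\ge2$, the degree $n$ part of (22) is
$$(1-n)\Pi_{k,n}=\partial_{S_k}\mu_{n+1}(U).$$
Together with (21), this gives $\partial_{S_k}\mathcal E=\Pi_k$.

Let $\mathcal F$ be a prepotential of $\mathcal H_g$ on the product of a ball in $(t,B)$ and small sectors in the $S_k$. By (7) and (20), $\partial_{S_k}(\mathcal F-F_\circ-\mathcal E)$ is affine. So every third derivative of $\mathcal F-F_\circ-\mathcal E$ that involves some $S_k$ vanishes. The third derivatives in $(t,B)$ alone are independent of $S$, and we compute them by letting $S\to0$.

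Those of $\mathcal E$ tend to zero, by (13). By (7), those of $\mathcal F$ are second derivatives of the functions $\vartheta^A$ for which $t^{A'}$ is one of the coordinates $(t,B)$.

These $\vartheta^A$ are residues or finite-part integrals of powers of (16), along contours outside the removed discs. They are therefore holomorphic in $(t,B,S)$ across $S=0$. Their values at $S=0$ are as follows.

* If $t^{A'}$ is one of the coordinates $t$, we get the corresponding $\vartheta^A$ of $\lambda_\circ$. By (7) in genus $g_0$, this equals $\partial_{A'}F_\circ$ up to an affine function.
* If $t^{A'}=B_k$ with $k\ge1$, we get $\frac1{4\pi i}\oint_{a_k}\lambda_\circ^2\,dp=0=\partial_{B_k}F_\circ$.

Hence all third derivatives of $\mathcal F-F_\circ-\mathcal E$ vanish, and (13) is a prepotential. ∎
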